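\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\h}{\nabla^2_x}
\newcommand{\n}{\nabla_x}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\delta}
\newcommand{\ue}{u_\e}
\DeclareMathOperator{\dist}{dist}

\title[The singular limit of gradient flows]{A short proof of the singular limit theorem for finite dimensional gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Zanini's theorem that a slowly driven gradient flow in $\RR^n$ follows branches of local minima and jumps between them along heteroclinic orbits.

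The hypotheses are the original ones. The analysis at a jump is reduced to the second derivative test for one explicit function and to one linear differential inequality.
\end{abstract}

\maketitle

\section{Introduction}

A system which relaxes much faster than its energy $f\colon[0,T]\times\RR^n\to\RR$ varies is expected to stay in equilibrium, that is, to satisfy
\begin{equation}\label{eq}
\n f(t,u(t))=0\,.
\end{equation}
For a nonconvex energy this condition does not determine the evolution. A way to choose among the solutions of \eqref{eq} is to let $\e\to0$ in
\begin{equation}\label{ue}
\e\dot u_\e(t)=-\n f(t,\ue(t))\,.
\end{equation}

Zanini \cite[Theorem 3.7]{Z} identified the limit for $C^3$ energies satisfying the transversality conditions of the saddle-node bifurcation. It follows a branch of nondegenerate local minima until the Hessian becomes singular, say at $(\tau,\xi)$. It then jumps to a new branch along the only orbit of the frozen system
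\begin{equation}\label{fr}
\dot w(s)=-\n f(\tau,w(s))
\end{equation}
that leaves $\xi$. The whole family $\ue$ converges, and so do its rescalings at the jumps. Our purpose is to prove this theorem by a much shorter argument.

The result was extended to second order equations by Agostiniani \cite{A}. Agostiniani and Rossi \cite{AR}, and recently Agostiniani, Rossi, and Savar\'e \cite{ARS}, developed a variational theory under far weaker hypotheses. It gives convergence along subsequences and an energy balance at the jumps, rather than a unique limit with a unique jump profile. The passage through a fold is also a classical subject in the theory of slow-fast systems, where asymptotic expansions \cite{MR} or blow-up \cite{KS} yield finer information by a longer analysis.

The proof in \cite{Z} has three substantial parts. The shape of the critical set near $(\tau,\xi)$ is taken from bifurcation theory. The uniqueness of the orbit leaving $\xi$ is obtained from a contraction in weighted spaces and comparison with Riccati equations \cite[Lemma 2.5]{Z}, on the model of the construction of center manifolds \cite{V}. Finally, the limit of the rescaled solutions is identified by estimating transit times across a sequence of annuli, and a selection argument removes the dependence on subsequences \cite[Lemmas 4.3 and 4.4]{Z}.

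We replace these three parts by two observations. Let $\ell$ span the kernel of $\h f(\tau,\xi)$. The first observation is that, if $\ell$ is suitably oriented and $K$ is large, the function
\begin{equation}\label{F}
F:=\ell\cdot\n f+K|\n f|^2
\end{equation}
has, at time $\tau$, a strict local minimum at $\xi$. As $F$ vanishes at critical points and is monotone in $t$, critical points disappear on one side of $\tau$. Moreover, $-F$ is the derivative of $\ell\cdot x+Kf$ along \eqref{fr}, and this fixes the direction in which an orbit can leave $\xi$.

The second observation is that uniqueness is easier to prove, and more useful, in the following form. If $C$ is a small cylinder centered at $\xi$ with axis $\ell$, then \emph{exactly one solution of \eqref{fr} lies in $C$ for $s\le0$ and is on $\partial C$ at $s=0$}. These conditions are preserved by locally uniform limits and leave no freedom of translation. Hence $\ue$, rescaled at its exit time from $C$, has only one possible limit, and no further identification is needed.

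The remaining ideas are known. The plan of following a branch, forcing an exit by the energy identity, and rescaling at the exit time is that of \cite{Z}. The tracking of a stable branch is a case of Tikhonov's theorem \cite{T}. The choice of $K$ is Finsler's lemma \cite{F}. Inequality \eqref{Q} is the cone inequality of invariant manifold theory; see Smith \cite{S} and the survey \cite[Section 2.7]{Ze}. A cone estimate for a single solution is combined with rescaling at an exit time by Scilla and Solombrino \cite{SS}, in a problem where the outgoing orbit is not unique. What we need of these ideas is proved below, and only textbook facts on calculus and ordinary differential equations are assumed.

Section~\ref{s:set} contains the hypotheses and the two observations. In Section~\ref{s:pre} we construct the limit evolution and state the theorem, which is proved in Section~\ref{s:proof}.

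\section{Setting of the problem}\label{s:set}

Assumptions \ref{A1}--\ref{A4} are those of \cite{Z}. Each is in force from the point where it is stated.

\begin{ass}\label{A1}
The function $f$ belongs to $C^3([0,T]\times\RR^n)$, and there are $c_0>0$ and $a_0\ge0$ such that $\n f(t,x)\cdot x\ge c_0|x|^2-a_0$ for all $(t,x)$.
\end{ass}

\begin{remark}\label{r:bd}
The field $-\n f$ points strictly inward on every sphere $|x|=R$ with $R^2>a_0/c_0$. Therefore the critical set
\[
\Gamma_f:=\{(t,x)\in[0,T]\times\RR^n:\n f(t,x)=0\}
\]
is compact. For the same reason, solutions of \eqref{ue} and \eqref{fr} with initial data in a bounded set exist on $[0,T]$ and on ${[0,+\infty[}$ respectively, and are bounded uniformly with respect to the data and to $\e$.
\end{remark}

Let $Z_f$ be the subset of $\Gamma_f$ on which $\h f$ is singular. We call $x$ a \emph{stable point} of $f(t,\cdot)$ if $(t,x)\in\Gamma_f$ and $\h f(t,x)$ is positive definite. We call $(\tau,\xi)\in Z_f$ a \emph{fold} if $\h f(\tau,\xi)$ is positive semidefinite.

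\begin{ass}\label{A2}
The set $Z_f$ is finite, and the time coordinates of its points are distinct and belong to ${]0,T[}$.
\end{ass}

\begin{ass}\label{A3}
At each fold $(\tau,\xi)$ there is a vector $\ell\ne0$ such that
\begin{itemize}
\item[(a)] $\ell$ spans the kernel of $\h f(\tau,\xi)$;
\item[(b)] $\ell\cdot\n f_t(\tau,\xi)\ne0$;
\item[(c)] $D_x^3f(\tau,\xi)[\ell,\ell,\ell]\ne0$.
\end{itemize}
\end{ass}

We normalize $\ell$ so that $|\ell|=1$ and the number in (c) is positive. Given a fold, we write $x^\perp:=x-(x\cdot\ell)\ell$ and consider the cylinders
\[
C_\D:=\{\xi+x:\ |x\cdot\ell|\le\D,\ |x^\perp|\le\D\}\,.
\]
We always take $\D>0$ so small that $[\tau-\D,\tau+\D]\subset{]0,T[}$.

\begin{lemma}\label{l:F}
Let $(\tau,\xi)$ be a fold. There is $K>0$ such that, with $F$ as in \eqref{F}, the following hold for all sufficiently small $\D$.
\begin{itemize}
\item[(i)] $F(\tau,x)>0$ for $x\in C_\D\setminus\{\xi\}$. In particular, $\xi$ is the only critical point of $f(\tau,\cdot)$ in $C_\D$.
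\item[(ii)] At least one of the sets ${[\tau-\D,\tau[}\times C_\D$ and ${]\tau,\tau+\D]}\times C_\D$ is disjoint from $\Gamma_f$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A:=\h f(\tau,\xi)$ and let $B$ be the matrix of the bilinear form $D_x^3f(\tau,\xi)[\ell,\cdot,\cdot]$. The function $F$ is of class $C^2$ and vanishes on $\Gamma_f$. At $(\tau,\xi)$ we have
\[
\n F=A\ell=0\,,\qquad \h F=B+2KA^2\,,\qquad F_t=\ell\cdot\n f_t\ne0\,.
\]
Since $B\ell\cdot\ell>0$, the compact set $\{x:|x|=1,\ Bx\cdot x\le0\}$ does not meet $\ker A$, so $|Ax|$ is bounded away from zero on it. Thus $B+2KA^2$ is positive definite for large $K$, and (i) follows from the second derivative test.

For small $\D$ the derivative $F_t$ has constant sign on $[\tau-\D,\tau+\D]\times C_\D$. Since $F(\tau,\cdot)\ge0$ on $C_\D$, the function $F$ is positive on one of the two sets in (ii).
\end{proof}

\begin{remark}\label{r:lim}
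If $(\tau,\xi)$ is a fold, all critical points of $f(\tau,\cdot)$ are isolated: $\xi$ by Lemma~\ref{l:F}, and the others because they are nondegenerate by Assumption~\ref{A2}. The limit set of a bounded half-orbit of a gradient system is nonempty, connected, and made of critical points (see, e.g., \cite[Chapters 9 and 11]{HS}). Hence a solution of \eqref{fr} which is bounded as $s\to+\infty$, or as $s\to-\infty$, converges at that end to a critical point.
\end{remark}

We can now describe the solutions of \eqref{fr} that leave a fold.

\begin{lemma}\label{l:w}
Let $(\tau,\xi)$ be a fold. For all sufficiently small $\D$ there is exactly one solution $w\colon\RR\to\RR^n$ of \eqref{fr} such that
\begin{equation}\label{exit}
w(s)\in C_\D\quad\text{for all }s\le0\,,\qquad w(0)\in\partial C_\D\,.
\end{equation}
It tends to $\xi$ as $s\to-\infty$, and every nonconstant solution with this limit is a time translate of it.
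\end{lemma}

\begin{proof}
Put $g:=f(\tau,\cdot)$ and $A:=\nabla^2g(\xi)$, and choose $\lambda>0$ such that $Ax\cdot x\ge\lambda|x^\perp|^2$ for all $x$. Since $g-g(\xi)=O(\D^2)$ on $C_\D$, for all small $\D$ we have, besides Lemma~\ref{l:F},
\begin{equation}\label{small}
\|\nabla^2g-A\|\le\lambda/2\quad\text{and}\quad K|g-g(\xi)|<\D\qquad\text{on }C_\D\,,
\end{equation}
where $\|\cdot\|$ is the operator norm. By Remark~\ref{r:lim} and Lemma~\ref{l:F}(i), every half-orbit contained in $C_\D$ converges to $\xi$.

\emph{Uniqueness.} Let $h$ be the difference of two solutions which lie in $C_\D$ for $s\le0$. For such $s$ we have $\dot h=-H(s)h$, where $H(s)$ is the average of $\nabla^2g$ over a segment in $C_\D$, so that $\|H(s)-A\|\le\lambda/2$. Set
\[
Q:=|h^\perp|^2-(h\cdot\ell)^2\,,\qquad h^*:=h^\perp-(h\cdot\ell)\ell\,.
\]
Since $|h^*|=|h|$ and $Ah\cdot h^*=Ah\cdot h$, we get
\begin{equation}\label{Q}
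\dot Q=-2Hh\cdot h^*\le-2\lambda|h^\perp|^2+\lambda|h|^2=-\lambda Q\,.
\end{equation}
Thus $e^{\lambda s}Q(s)$ is nonincreasing for $s\le0$. It tends to $0$ at $-\infty$, because $Q$ is bounded. Hence $Q(0)\le0$, that is,
\begin{equation}\label{cone}
|h(0)^\perp|\le|h(0)\cdot\ell|\,.
\end{equation}

Now let $w$ be a solution satisfying \eqref{exit}. Since $\xi$ is a constant solution, \eqref{cone} applies to $w-\xi$ and gives $(w(0)-\xi)\cdot\ell=\pm\D$. Moreover,
\[
\frac{d}{ds}\big(\ell\cdot w+Kg(w)\big)=-F(\tau,w)\le0\qquad\text{for }s\le0\,.
\]
Integrating from $-\infty$ to $0$ and using \eqref{small}, we find
\[
(w(0)-\xi)\cdot\ell\le K\big(g(\xi)-g(w(0))\big)<\D\,.
\]
Therefore $(w(0)-\xi)\cdot\ell=-\D$. The difference $h$ of two solutions satisfying \eqref{exit} thus has $h(0)\cdot\ell=0$. By \eqref{cone} we have $h(0)=0$, and the two solutions coincide.

\emph{Existence.} Let $z_j$ solve \eqref{fr} with $z_j(0)=\xi-\ell/j$. For large $j$, Taylor's formula and the sign in (c) give $g(z_j(0))<g(\xi)$. As $g$ decreases along $z_j$, this solution cannot converge to $\xi$, so it reaches $\partial C_\D$ at a first time $s_j>0$. Since $z_j(0)$ tends to the equilibrium $\xi$, continuous dependence gives $s_j\to+\infty$. By Remark~\ref{r:bd} and the Arzel\`a--Ascoli theorem, a subsequence of $z_j(s_j+\cdot)$ converges locally uniformly on $\RR$ to a solution satisfying \eqref{exit}.

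Finally, given two nonconstant solutions tending to $\xi$ at $-\infty$, take $\D$ so small that both leave $C_\D$. Translate each so that it first meets $\partial C_\D$ at $s=0$. Then both satisfy \eqref{exit}, and so they coincide.
\end{proof}

We call $w$, or any of its translates, the \emph{heteroclinic solution} of the fold. By Remarks \ref{r:bd} and \ref{r:lim} it converges to a critical point as $s\to+\infty$. The last hypothesis concerns this limit.

\begin{ass}\label{A4}
For each fold $(\tau,\xi)$, the limit at $+\infty$ of its heteroclinic solution is a stable point of $f(\tau,\cdot)$.
\end{ass}

\section{Preliminary results}\label{s:pre}

A \emph{branch} is a $C^2$ curve $z$, defined on a subinterval of $[0,T]$, such that $z(t)$ is a stable point of $f(t,\cdot)$ for every $t$. If $x$ is a stable point of $f(t,\cdot)$, the Implicit Function Theorem shows that near $(t,x)$ the set $\Gamma_f$ is the graph of a branch. Consequently two branches which meet agree on their common interval, and $(t,x)$ lies on a unique maximal branch, whose interval is relatively open in $[0,T]$.

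\begin{proposition}\label{p:u}
Let $y_0$ be a stable point of $f(0,\cdot)$. There are unique times $0=t_0<\dots<t_k=T$, maximal branches $u_1,\dots,u_k$, and points $x_i,y_i$, $1\le i<k$, with the following properties.
\begin{itemize}
\item[(1)] The branch $u_i$ is defined at least on ${[t_{i-1},t_i[}$, and $u_i(t_{i-1})=y_{i-1}$. The last branch $u_k$ is also defined at $T$.
\item[(2)] For $i<k$, $u_i(t)\to x_i$ as $t\to t_i^-$, and $(t_i,x_i)$ is a fold.
\item[(3)] For $i<k$, the heteroclinic solution $v_i$ of $(t_i,x_i)$ tends to $y_i$ at $+\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $t_{i-1}<T$ and the stable point $y_{i-1}$ are known, and let $u_i$ be the maximal branch through $(t_{i-1},y_{i-1})$. If it is defined at $T$, we stop and put $k:=i$, $t_k:=T$. Otherwise its interval has a right endpoint $t_i>t_{i-1}$, which does not belong to it.

Let $x$ be a cluster point of the bounded curve $u_i(t)$ as $t\to t_i^-$. Then $(t_i,x)\in\Gamma_f$ and $\h f(t_i,x)$ is positive semidefinite. If $x$ were stable, the branch through $(t_i,x)$ would meet $u_i$ and extend it. Hence $(t_i,x)$ is a fold. By Assumption~\ref{A2} we have $t_i<T$, and there is only one such point $x=:x_i$. This proves (2).

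Now (3) defines $y_i$, which is stable by Assumption~\ref{A4}, and we can repeat the step. The process ends because $Z_f$ is finite. Every choice was forced by (1)--(3), whence uniqueness.
\end{proof}

\begin{definition}\label{d:u}
The \emph{limit evolution} starting from $y_0$ is the function $u$ equal to $u_i$ on ${[t_{i-1},t_i[}$, $1\le i\le k$, with $u(T):=u_k(T)$. Its \emph{completed graph} is
\[
G:={\rm graph}(u)\cup\bigcup_{i=1}^{k-1}\big(\{t_i\}\times\gamma_i\big)\,,\qquad\gamma_i:=v_i(\RR)\cup\{x_i,y_i\}\,.
\]
\end{definition}

With this notation, Zanini's theorem reads as follows.

\begin{theorem}\label{t:main}
Let Assumptions \ref{A1}--\ref{A4} hold and let $y_0$ be a stable point of $f(0,\cdot)$. Let $\ue$ be solutions of \eqref{ue} with $\ue(0)\to y_0$ as $\e\to0$. Then
\begin{equation}\label{T1}
\ue\to u\quad\text{uniformly on compact subsets of }[0,T]\setminus\{t_1,\dots,t_{k-1}\}\,.
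\end{equation}
For $1\le i<k$, and for any choice of the translate $v_i$, there are times $t_\e^i\to t_i$ such that
\begin{equation}\label{T2}
\ue(t_\e^i+\e s)\to v_i(s)\quad\text{uniformly for $s$ in compact subsets of }\RR\,.
\end{equation}
Furthermore,
\begin{equation}\label{T3}
\sup_{t\in[0,T]}\dist\big((t,\ue(t)),G\big)\to0\,.
\end{equation}
\end{theorem}

\begin{remark}
All three limits hold as $\e\to0$, without extraction of subsequences. In \eqref{T1} the compact sets may contain $0$ and $T$.
\end{remark}

\section{Proof of the main result}\label{s:proof}

Let $\ue$ be as in Theorem~\ref{t:main}. By Remark~\ref{r:bd} these functions are uniformly bounded for small $\e$. We need one lemma for the motion along a branch and one for the passage through a fold.

\begin{lemma}\label{l:slow}
Let $z$ be a branch on $[a,b]$, and let $\theta_\e\in[a,b]$ be such that $\ue(\theta_\e)-z(\theta_\e)\to0$. Then $\sup_{[\theta_\e,b]}|\ue-z|\to0$.
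\end{lemma}

\begin{proof}
By compactness there are $\alpha,\rho_0>0$ such that $\h f(t,x)\ge\alpha I$ whenever $t\in[a,b]$ and $|x-z(t)|\le\rho_0$. Fix $0<\rho\le\rho_0$ and put $h:=\ue-z$. At any time at which $|h|=\rho$ we have
\[
\frac12\frac{d}{dt}|h|^2=-\frac1\e\big(\n f(t,\ue)-\n f(t,z)\big)\cdot h-\dot z\cdot h
\le-\frac{\alpha\rho^2}{\e}+\rho\max_{[a,b]}|\dot z|\,.
\]
For small $\e$ the right-hand side is negative and $|h(\theta_\e)|<\rho$. So there is no first time in $[\theta_\e,b]$ at which $|h|=\rho$, and $|h|<\rho$ on this interval.
\end{proof}

\begin{lemma}\label{l:fast}
Let $1\le i<k$, and suppose that $\ue\to u$ uniformly on compact subsets of ${]t_{i-1},t_i[}$. Let $\D$ be so small that Lemmas \ref{l:F} and \ref{l:w} hold at the fold $(t_i,x_i)$, and let $w_i$ be the translate of $v_i$ satisfying \eqref{exit}. Then there are $\sigma_i\in{]t_{i-1},t_i[}$, with $\sigma_i>t_i-\D$, and times $\tau_\e^i\to t_i$ such that
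\begin{gather}
\ue(t)\in C_\D\quad\text{for $t\in[\sigma_i,\tau_\e^i]$ and small $\e$}\,,\label{in}\\
\ue(\tau_\e^i+\e s)\to w_i(s)\quad\text{locally uniformly on }\RR\,.\label{resc}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\sigma_i$ in the stated range so that $u(t)\in C_{\D/2}$ on ${[\sigma_i,t_i[}$. For small $\e$ the point $\ue(\sigma_i)$ is interior to $C_\D$. Let $\tau_\e^i$ be the first time after $\sigma_i$ at which $\ue$ is on $\partial C_\D$, or $T$ if there is none. Then \eqref{in} holds, and the assumed convergence gives $\liminf_{\e\to0}\tau_\e^i\ge t_i$.

The graph of $u$ meets ${[t_i-\D,t_i[}\times C_\D$. By Lemma~\ref{l:F}(ii), therefore, $\Gamma_f$ is disjoint from ${]t_i,t_i+\D]}\times C_\D$. Fix $0<\eta\le\D/2$. On the compact set $[t_i+\eta,t_i+2\eta]\times C_\D$ we have $|\n f|^2\ge m$ and $|f|+|f_t|\le M$ for some constants $m,M>0$. If $\tau_\e^i\ge t_i+2\eta$, integrating
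\[
\frac{d}{dt}f(t,\ue)=f_t(t,\ue)-\frac1\e|\n f(t,\ue)|^2
\]
over $[t_i+\eta,t_i+2\eta]$ gives $-2M\le\eta(M-m/\e)$, which is false for small $\e$. Hence $\tau_\e^i\to t_i$. In particular $\ue(\tau_\e^i)\in\partial C_\D$ for small $\e$.

The functions $W_\e(s):=\ue(\tau_\e^i+\e s)$ are defined on intervals which exhaust $\RR$, and they solve
\[
\dot W_\e(s)=-\n f(\tau_\e^i+\e s,W_\e(s))\,.
\]
They are uniformly bounded, and hence uniformly Lipschitz. So every sequence $\e\to0$ has a subsequence along which $W_\e$ converges locally uniformly to a solution of \eqref{fr} with $\tau=t_i$. We have $W_\e(0)\in\partial C_\D$, and $W_\e(s)\in C_\D$ for $(\sigma_i-\tau_\e^i)/\e\le s\le0$, where the lower bound tends to $-\infty$. The limit thus satisfies \eqref{exit}, and by Lemma~\ref{l:w} it is $w_i$. As it does not depend on the subsequence, \eqref{resc} follows.
\end{proof}

It remains to apply the two lemmas in turn.

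\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\D$ so small that Lemmas \ref{l:F} and \ref{l:w} hold at all the folds $(t_i,x_i)$. We construct by induction times $\theta_\e^i$, $0\le i<k$, such that
\begin{equation}\label{ind}
\theta_\e^i\to t_i\,,\qquad\ue(\theta_\e^i)\to y_i\,,
\end{equation}
starting with $\theta_\e^0:=0$.

Let $1\le i\le k$ and suppose that $\theta_\e^{i-1}$ is given. The maximal branch $u_i$ is defined on a neighborhood of $t_{i-1}$ in $[0,T]$, and $u_i(\theta_\e^{i-1})\to y_{i-1}$. Lemma~\ref{l:slow} then yields
\begin{equation}\label{slow}
\sup_{[\theta_\e^{i-1},\,b]}|\ue-u_i|\to0
\end{equation}
for every $b\in{]t_{i-1},t_i[}$, and also for $b=T$ if $i=k$. If $i<k$, we can thus apply Lemma~\ref{l:fast}. By \eqref{resc} there are $S_\e\to+\infty$ with $\e S_\e\to0$ and
\begin{equation}\label{fast}
\sup_{0\le s\le S_\e}|\ue(\tau_\e^i+\e s)-w_i(s)|\to0\,.
\end{equation}
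For instance, for small $\e$ take the largest positive integer $N\le\e^{-1/2}$ for which the supremum over $[0,N]$ is at most $1/N$. Since $w_i(S_\e)\to y_i$, the times $\theta_\e^i:=\tau_\e^i+\e S_\e$ satisfy \eqref{ind}, and the induction is complete.

Now \eqref{T1} follows from \eqref{slow}. Writing $v_i=w_i(c_i+\cdot)$ with $c_i\in\RR$, we obtain \eqref{T2} from \eqref{resc} with $t_\e^i:=\tau_\e^i+\e c_i$.

To prove \eqref{T3}, put $\sigma_k:=T$. For small $\e$, the interval $[0,T]$ is covered by intervals of three kinds.
\begin{itemize}
\item On $[\theta_\e^{i-1},\sigma_i]$, $i\le k$, the distance from $(t,\ue(t))$ to $G$ tends to $0$ uniformly by \eqref{slow}. (If $\theta_\e^{i-1}<t_{i-1}$, the graph of $u_i$ over $[\theta_\e^{i-1},t_{i-1}]$ shrinks to the point $(t_{i-1},y_{i-1})\in G$.)
\item On $[\sigma_i,\tau_\e^i]$, $i<k$, we have $|t-t_i|\le\D$ and $|\ue(t)-x_i|\le\sqrt2\,\D$ for small $\e$, by \eqref{in}. So $(t,\ue(t))$ is within $2\D$ of $(t_i,x_i)\in G$.
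\item On $[\tau_\e^i,\theta_\e^i]$, $i<k$, the distance to $\{t_i\}\times\gamma_i$ tends to $0$ uniformly by \eqref{fast}, since both endpoints tend to $t_i$.
\end{itemize}
Therefore
\[
\limsup_{\e\to0}\ \sup_{t\in[0,T]}\dist\big((t,\ue(t)),G\big)\le2\D\,.
\]
The left-hand side does not depend on $\D$, which can be taken arbitrarily small. This proves \eqref{T3}.
\end{proof}

\end{document}
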